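# Universal bounds on the unstable poles of electromagnetic wave propagation in causal active media

Claude

*Autonomous unpublished manuscript*

We study the poles of the transmission coefficient that lie in the upper half of the complex frequency plane for a slab of active material. These poles cause the discrepancy between the stationary and the time-dependent solutions. We prove that their growth rates are controlled collectively by the oscillator strength $f(x)$ of the medium. For any causal dispersive profile, the sum of the $\gamma$-th powers of the growth rates is at most a constant times $\int f^{(\gamma+1)/2}dx$ whenever $\gamma>1$. For $J$ inverted Lorentz lines with arbitrary pump profiles, the sum of the growth rates themselves is at most $10J\int f\,dx/c$. This bound does not depend on the length, the background index, the line positions or the line widths. It is optimal up to the constant for a single line, and it fails when gain is interleaved with loss. It also gives a universal limit on the paradoxical attenuation predicted by the stationary equation.

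## I. INTRODUCTION

Amplifying media present a well-known puzzle. The stationary wave equation predicts that a long amplifying sample attenuates light [1], whereas a pulse followed in time is amplified [2]. Bahlouli, Alhaidari, Al Zahrani and Economou [3] traced the discrepancy to poles of the transmission coefficient that cross the real axis at a critical gain. They treated a uniform dispersionless slab and left the dispersive case for later work. Causal slabs were subsequently analyzed by Laplace transforms [4,5], and the crossing was identified with a spectral singularity [6]. Corrections to the Kramers–Kronig relations due to the crossed poles have been discussed in [7]. Recently the crossing points were found in closed form for a periodic chain with gain and loss [8]. These works explain the onset of instability and locate the poles of particular structures. A long or disordered sample, however, can have arbitrarily many unstable poles, and to our knowledge no general bound on their combined growth is available.

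In this work we obtain such bounds. Their model is the Lieb–Thirring inequality for Schrödinger bound states [9] and its critical case, proved by Weidl [10] and made sharp in [11]. Extensions exist for complex potentials [12,13] and for damped waves [14], but they concern frequency-independent coefficients. Moreover, the critical inequality is false for general complex potentials [15]. We show that causality gives the whole subcritical range for dispersive media, and that population inversion restores the critical case for Lorentz lines. The first proof combines the determinant method of [13] with the truncation of [9]. The second borrows Weidl's idea of intervals whose weight times length is of order one. His variational argument is unavailable here, so we compare the gain medium with an absorbing one through Harnack's inequality and estimate the cost of cutting the sample by contour integration.

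## II. FORMULATION OF THE PROBLEM

We set $c=1$ and consider fields proportional to $e^{-i\omega t}$ at normal incidence:

$$E''+\omega^2\varepsilon E=0,\qquad \varepsilon=n^2+\chi(x,\omega)\quad(0<x<L).\tag{1}$$

Here $n\ge1$ is constant, and $\varepsilon=1$ outside the slab. We write $s=-i\omega=\tau+i\xi$, so that $\tau=\operatorname{Im}\omega$ is the growth rate. By a causal medium we mean one that obeys the dispersion relation

$$s\chi=-\int\frac{d\mu_x(\nu)}{s-i\nu},\qquad f(x)=|\mu_x|(\mathbb R),\qquad M=\int_0^Lf\,dx<\infty .\tag{2}$$

The real measure $\mu_x$ is positive where the medium amplifies and negative where it absorbs. For smooth spectra $f=\pi^{-1}\int|\omega\operatorname{Im}\chi|\,d\omega$. No regularity in $x$ is assumed. The principal example is

$$\chi=-\sum_{k=1}^J\frac{f_k(x)}{\nu_k^2-\omega^2-i\Gamma_k\omega},\qquad f_k\ge0,\quad\Gamma_k\ge0,\tag{3}$$

for which $f=\sum_kf_k$. With $J=1$ and constant $f_1$, this is the dispersive model proposed in [3], written with the signs that make it causal in our convention.

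Introduce the optical depth $y=nx\in[0,\ell]$, where $\ell=nL$, and the conductivity $\sigma=s\chi/n^2$. Equation (1) becomes

$$\partial_yE=sH,\qquad \partial_yH=(s+\sigma)E.\tag{4}$$

Let $u_\pm=(E\pm H)/2$, and let $r=(n-1)/(n+1)$ be the reflection amplitude of the faces. For the solution with $u_+(0)=1$ and $u_-(0)=r$, put

$$a(s)=e^{-s\ell}\,[u_+(\ell)-ru_-(\ell)],\qquad T=\frac{(1-r^2)e^{-s\ell}}{a(s)} .\tag{5}$$

Then $T$ is the transmission amplitude. When $\chi=0$ we denote it by $T_0$, and $a$ reduces to $a_0=1-r^2e^{-2s\ell}$. The Jost–Pais formula [16] and the method of images give

$$\frac a{a_0}=\det(1+K\sigma),\qquad K(y,y')=\frac12\sum_{l\in\mathbb Z}r^{|l|}e^{-s|y-y'_l|}.\tag{6}$$

The images are $y'_l=y'+l\ell$ for even $l$ and $y'_l=(l+1)\ell-y'$ for odd $l$. Notice that $\sum_l r^{|l|}=(1+r)/(1-r)=n$.

We denote by $s_j=-i\omega_j$ the zeros of $a$ with $\operatorname{Re}s_j>0$, counted with multiplicity. These are the unstable poles. Our results are

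$$\boxed{\ \sum_j(\operatorname{Im}\omega_j)^\gamma\le C_\gamma\,n^{(1-\gamma)/2}\int_0^Lf^{(\gamma+1)/2}dx\ }\tag{7.I}$$

for every medium (2) and every $\gamma>1$, with $C_\gamma$ given in Eq. (12), and

$$\boxed{\ S\equiv\sum_j\operatorname{Im}\omega_j\le10\,J\,M\ }\tag{7.II}$$

for every medium (3). For $J=n=1$ and $\nu_1=\Gamma_1=0$, Eq. (1) is the Schrödinger equation with potential $-f$. In that case Eqs. (7) reduce, apart from the constants, to the inequalities of [9,10].

Both derivations use the Poisson–Jensen inequality [17]. Let $d(s)$ belong to the Smirnov class of the right half plane, which contains all polynomials in bounded analytic functions and analytic functions of positive real part. If its zeros are $s_j$, then for $X>0$ with $d(X)\ne0$,

$$\Phi_X[d]\equiv\frac1\pi\int\frac{X\ln|d(i\xi)|}{X^2+\xi^2}\,d\xi-\ln|d(X)|\ \ge\ \sum_j\ln\left|\frac{X+\bar s_j}{X-s_j}\right|.\tag{8}$$

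Equality holds if $d$ is analytic up to the axis and tends to one at infinity. Every term on the right is nonnegative, so Fatou's lemma gives

$$\sum_j\operatorname{Re}s_j\le\liminf_{X\to\infty}\tfrac12X\,\Phi_X[d].\tag{9}$$

## III. POLES OF THE TRANSMISSION COEFFICIENT

We begin with a general causal medium. Let $G$ be the Fourier multiplier on $L^2(\mathbb R)$ with symbol

$$G(\kappa)=\frac12\left(\frac1{s+i\kappa}+\frac1{s-i\kappa}\right).$$

Its kernel is $\frac12e^{-s|y-y'|}$. Since $\operatorname{Re}G>0$, the root $G^{1/2}$ is analytic in $s$. By Eq. (6), $K$ is the restriction of $GW$ to the slab, where $W$ is a weighted sum of translations and reflections. This operator commutes with $G$ and satisfies $\|W\|\le n$. Hence $a/a_0=\det(1+Q)$ with $Q=WG^{1/2}\sigma G^{1/2}$.

Put $g=f/n$, so that $n|\sigma|\le g/\operatorname{Re}s$. Fix $\tau_0>0$ and split $\sigma=\sigma_<+\sigma_>$ according to whether $g\le\tau_0^2/2$ or $g>\tau_0^2/2$. For $\operatorname{Re}s\ge\tau_0$ we have $\|G\|\le1/\tau_0$, and therefore $\|Q_<\|\le1/2$. In this half plane the zeros of $a$ coincide, with multiplicity, with those of the regularized determinant

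$$d=\det{}_2(1+V),\qquad V=(1+Q_<)^{-1}Q_> .$$

Choose $p$ with $1<p\le2$ and $2p<\gamma+1$, and let $b_p=\int(1+\kappa^2)^{-p/2}d\kappa$. The Kato–Seiler–Simon inequality [16] states that $\|u(y)v(-i\partial_y)\|_{2p}\le(2\pi)^{-1/2p}\|u\|_{2p}\|v\|_{2p}$, with the Schatten norm on the left. Together with $\int|G|^pd\kappa\le b_p\tau^{1-p}$, it gives

$$\|V(\tau+i\xi)\|_p^p\le\frac{2^pb_p\tau^{1-p}}{2\pi}\int|n\sigma_>|^pdy .\tag{10}$$

Minkowski's inequality applied to Eq. (2) gives $\int|n\sigma|^pd\xi\le b_p\tau^{1-p}g^p$. Furthermore,

$$\ln|(1+\lambda)e^{-\lambda}|\le\min(2|\lambda|,|\lambda|^2/2)\le2^{3-2p}|\lambda|^p .$$

By Weyl's inequality between eigenvalues and singular values, $\ln|d|\le2^{3-2p}\|V\|_p^p$. Thus $d$ is bounded in the half plane. Also $\ln d(X)=O(\|V\|_p^2)=O(X^{-2})$ for large real $X$. Applying Eq. (9) to $d(s+\tau_0)$, we obtain

$$\sum_j(\operatorname{Re}s_j-\tau_0)_+\le\frac{2^{1-p}b_p^2}{\pi^2}\,\tau_0^{2-2p}\int_{g>\tau_0^2/2}g^p\,dy .\tag{11}$$

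We multiply by $\gamma(\gamma-1)\tau_0^{\gamma-2}$ and integrate over $\tau_0>0$. Since $dy=n\,dx$, the result is Eq. (7.I) with

$$C_\gamma=\frac{\gamma(\gamma-1)\,2^{(\gamma+3-4p)/2}\,b_p^2}{\pi^2(\gamma+1-2p)} .\tag{12}$$

This constant diverges as $\gamma\to1$, and Eq. (7.II) requires a different argument. We first consider finitely many thin sheets at $y_1<\dots<y_N$, with no reflecting faces ($r=0$) and with $q$ undamped lines at real frequencies $\nu_\alpha$. At sheet $i$ the field $H$ jumps by $\sigma_iE$, where

$$\sigma_i=-Y_i(s),\qquad Y_i(s)=\sum_{\alpha=1}^q\frac{m_{i\alpha}}{s-i\nu_\alpha},\qquad m_{i\alpha}\ge0 .\tag{13}$$

The weight of the sheet is $m_i=\sum_\alpha m_{i\alpha}$, and the total weight is $m=\sum_i m_i$. In the first three steps below we prove

$$I\equiv\int\ln|a(i\xi)|\,d\xi\le29.2\,q\,m .\tag{14}$$

The last two steps restore the line widths, the faces and the continuous profiles.

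*Step 1: a short block.* Suppose that the sheets span a length at most $1/\rho$ and that $\rho\le m\le2\rho$. We claim that

$$I\le4.6\,q\,m .\tag{15}$$

Propagate the vector $e^{-sy}(u_+,u_-)$ from the initial value $(1,0)$. A gap of length $d_i$ multiplies its second component by $\lambda_i=e^{-2sd_i}$. A sheet multiplies the vector by

$$\begin{pmatrix}1+\sigma_i/2&\sigma_i/2\\-\sigma_i/2&1-\sigma_i/2\end{pmatrix}\tag{16}$$

and changes the flux $F=|u_+|^2-|u_-|^2=\operatorname{Re}(\bar EH)$ by $\operatorname{Re}\sigma_i|E|^2$. Thus $a$ is a polynomial in the $\lambda_i$ and $\sigma_i$ with real coefficients, and it is affine in each $\lambda_i$. When all $|\lambda_i|\le1$ and $\operatorname{Re}\sigma_i\ge0$, the flux of the propagated vector never decreases, so $|a|\ge1$.

We now let the gaps and the sheets have independent frequencies. Define $v(z,s)=\ln|a|$ with $\lambda_i=e^{-2zd_i}$ and with the absorbing conductivities $\sigma_i=+Y_i(s)$. This function is nonnegative and harmonic in each variable on the right half plane. Since $Y_i(i\xi)$ is imaginary, complex conjugation shows that the original gain medium satisfies

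$$\ln|a(i\xi)|=v(-i\xi,i\xi)\ge0 .\tag{17}$$

An affine function of $\lambda$ without zeros in the unit disc obeys $\operatorname{Re}(\lambda\,\partial_\lambda\ln a)\le1/2$ there. Consequently $\partial v/\partial\operatorname{Re}z\ge-\sum_i d_i\ge-1/\rho$. Harnack's inequality in the half plane reads $|\nabla_zv|\le v/\operatorname{Re}z$. For $|\xi-\nu_\alpha|\le\rho/2$, these two facts give

$$v(-i\xi,i\xi)\le1+v(\rho-i\xi,i\xi)\le1+e^{1/2}\,v(\rho-i\nu_\alpha,i\xi).\tag{18}$$

In the last term the first argument is frozen. The nonnegative harmonic function $v(\rho-i\nu_\alpha,s)$ behaves as $m/2s$ for large real $s$. It dominates the Poisson integral of its boundary values, so their integral is at most $\pi m/2$. Each of the $q$ windows therefore contributes at most $\rho+e^{1/2}\pi m/2\le3.6\,m$ to $I$.

Outside the windows, let $D>\rho/2$ be the distance from $\xi$ to the nearest line. The matrices (16) belong to $SU(1,1)$ and have norms at most $e^{|\sigma_i|/2}$. Hence $|a|\le\cosh(m/2D)$ and $\ln|a|\le m^2/8D^2$. This region contributes at most $qm^2/2\rho\le qm$, which proves Eq. (15).

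*Step 2: the cost of a cut.* Suppose that every group of sheets spanning less than $1/\rho$ has weight at most $\rho$. Cut the sample at a point $y_0$ between two sheets, into a left part $A$ and a right part $B$. We claim that

$$I_{A\cup B}\le I_A+I_B+12.3\,q\rho .\tag{19}$$

By rescaling we may take $\rho=1$. Let $R=u_-/u_+$ for the solution equal to $E=H=e^{sy}$ on the far left, and put $R_A=R(y_0)$. Define $R_B$ in the mirror-image way from the right. Evaluating the Wronskian of the two solutions at $y_0$ gives

$$a_{A\cup B}=a_Aa_B(1-h),\qquad h=R_AR_B .\tag{20}$$

On the axis $\tau=0$ the flux is conserved, so $|h|<1$.

Call $\xi$ *far* if its distance from every $\nu_\alpha$ is at least 3. We show that $|h|<1$ persists for all $\tau>0$ when $\xi$ is far. The distance $D$ from $s$ to the nearest point $i\nu_\alpha$ satisfies $D^2\ge\tau^2+9$, and

$$|\sigma_i|\le m_i/D,\qquad\operatorname{Re}\sigma_i\ge-\tau m_i/D^2 .$$

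Let $w=|E|^2+|H|^2$. Between the sheets, $F'=\tau w$ and $w'\le2\tau w$. Across a sheet, $w$ grows by a factor of at most $e^{|\sigma_i|}$. The interval $(y_i-1,y_i)$ carries weight at most one, so

$$\int_{y_i-1}^{y_i}w\,dy\ \ge\ e^{-1/3}\,\frac{1-e^{-2\tau}}{2\tau}\,|E(y_i)|^2\ \ge\ \frac{|E(y_i)|^2}{e^{1/3}(1+2\tau)} .$$

We multiply by $m_i$ and sum over the sheets to the left of $y$, using again that unit intervals carry weight at most one. The flux balance becomes

$$F(y)\ge\tau\left[1-\frac{e^{1/3}(1+2\tau)}{\tau^2+9}\right]\int_{-\infty}^yw\,dy'>0 .\tag{21}$$

Thus $|R|<1$ everywhere.

Across a sheet, $R$ changes by $-\frac12\sigma_i(1+R_{\rm before})(1+R_{\rm after})$, which has modulus at most $2m_i/D$. Across a gap it is multiplied by $\lambda_i$. It follows that

$$|R_A|\le\frac2D\sum_{y_i<y_0}m_ie^{-2\tau(y_0-y_i)}\le\frac2D\min\left(m,\frac1{1-e^{-2\tau}}\right).$$

The same holds for $R_B$. Hence $h=O(|s|^{-2})$ at infinity, and $|h|\le5.36/(\tau^2+9)$ for $\tau\ge1$. Now $|\arg(1-h)|\le\arcsin|h|$, and $\arcsin u\le1.1u$ for $0\le u\le0.54$. Therefore, for every far $\xi$,

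$$\int_0^\infty|\arg(1-h)|\,d\tau\le\frac\pi2+1.1\times5.36\times\frac{\arctan3}3<4.03 .\tag{22}$$

The far frequencies form intervals with at most $2q$ finite endpoints. On the half strip $\tau\ge0$ based on such an interval $[\xi_1,\xi_2]$, Cauchy's theorem for $\ln(1-h)$ gives

$$\int_{\xi_1}^{\xi_2}\ln|1-h(i\xi)|\,d\xi=\int_0^\infty\Big[\arg\big(1-h(\tau+i\xi_1)\big)-\arg\big(1-h(\tau+i\xi_2)\big)\Big]d\tau .$$

An infinite endpoint contributes nothing. The remaining frequencies have measure at most $6q$, and on them $\ln|1-h|\le\ln2$. The total is at most $(8.06+6\ln2)q<12.3\,q$, which proves Eq. (19).

*Step 3: removal of the strongest block.* Let $\rho$ be the maximum of $\min(\text{weight},1/\text{span})$ over all groups of consecutive sheets, and let $C$ be a group attaining it. The hypothesis of Step 2 holds for the sample and for all its parts. The group $C$ has span at most $1/\rho$ and weight $m_C\ge\rho$. Its last sheet weighs at most $\rho$, and so do its other sheets together, because they span less than $1/\rho$. Hence $m_C\le2\rho$, and Step 1 applies to $C$.

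Cutting on both sides of $C$ leaves two possibly empty parts $A$ and $B$, with

$$I\le I_A+I_B+(4.6+2\times12.3)\,q\,m_C .$$

Induction on the number of sheets gives Eq. (14).

*Step 4: line widths and reflecting faces.* Consider sheets inside the slab that carry the $J$ lines (3), with total weight $m=\int(f/n^2)\,dy=M/n$. Replace $\Gamma_k$ by a complex number $Z_k$ with $\operatorname{Re}Z_k\ge0$, and replace $r$ by a complex number $\eta$ with $|\eta|<1$. Then $a$ is a polynomial in $\eta$, in bounded exponentials, and in the functions

$$\frac1{s+Z_k+\nu_k^2/s},$$

which have positive real part and modulus at most $1/\operatorname{Re}s$. Thus Eq. (8) applies. For large real $X$ we have $|a(X)-1|\le1/2$ uniformly in $Z$ and $\eta$. Write $\Phi(Z,\eta)=\Phi_X[a]\ge0$.

For fixed $\xi\neq0$, the function $a(i\xi)$ is of Smirnov class in each $Z_k$. Hence $\ln|a(i\xi)|$ is at most its Poisson average over $Z_k=i\theta_k$. The term $\ln|a(X)|$ is bounded and harmonic in each $Z_k$, so it equals its average. Therefore

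$$\Phi(\Gamma,r)\le\langle\Phi(i\theta,r)\rangle,\tag{23}$$

where the $\theta_k$ are independent Cauchy variables of widths $\Gamma_k$. We take $\theta_k=0$ if $\Gamma_k=0$.

For $Z=i\theta$ the flux is conserved on the axis $\tau=0$, and its initial value is $1-|\eta|^2>0$. Consequently $u_+(\ell)-\eta u_-(\ell)$ does not vanish there, and $\Phi(i\theta,\eta)$ is a nonnegative harmonic function of $\eta$ in the unit disc. Harnack's inequality gives

$$\Phi(i\theta,r)\le\frac{1+r}{1-r}\,\Phi(i\theta,0)=n\,\Phi(i\theta,0).\tag{24}$$

Finally, $s/(s^2+i\theta_ks+\nu_k^2)$ is a convex combination of at most two terms $1/(s-i\nu_\alpha)$ with real $\nu_\alpha$. The medium with $Z=i\theta$ and $\eta=0$ is thus of the form (13) with $q\le2J$. Since $-\ln|a(X)|\le m/2X+O(X^{-2})$, Eqs. (14) and (17) give

$$\Phi(i\theta,0)\le\frac{58.4\,Jm}{\pi X}+\frac m{2X}+O(X^{-2})$$

uniformly in $\theta$. Combining this with Eqs. (9), (23) and (24), we find

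$$S\le nm\left(\frac{29.2\,J}\pi+\frac14\right)\le10\,JM .\tag{25}$$

*Step 5: continuous profiles.* Approximate each measure $f_k\,dx$ weakly by sheets of the same total weight. The kernel $K$ in Eq. (6) is bounded and continuous. By Hadamard's inequality its Fredholm series then converges, in this approximation, locally uniformly in $\operatorname{Re}s>0$. By Hurwitz's theorem, any finite set of unstable poles of the limiting medium is a limit of poles of the approximants. The bound (25) passes to the limit, and Eq. (7.II) is proved.

## IV. EXACT RESULTS AND DISCUSSIONS

We first relate Eq. (7.II) to the discrepancy studied in [3]. Take the medium (3) with all $\Gamma_k>0$. Then $a/a_0$ is analytic in the closed right half plane and tends to one at infinity, so the unstable poles are finite in number. Let a smooth pulse of finite duration, with spectrum $\hat\varphi(\omega)$, be incident on the slab. The causal solution is the inverse transform of $T\hat\varphi$ along a line above all poles [4,5]. If no pole is real, lowering this line to the real axis gives the transmitted field

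$$E(L,t)=\frac1{2\pi}\int T\hat\varphi\,e^{-i\omega t}d\omega-i\sum_j\operatorname*{Res}_{\omega_j}\big[T\hat\varphi\,e^{-i\omega t}\big].\tag{26}$$

The first term is the stationary prediction, and the sum is the whole discrepancy. Equation (7.II) shows that at most $10JM/\tau$ of its terms grow at a rate $\tau$ or faster, whatever the length or disorder of the sample.

The same poles determine how much gain is missing from the stationary result. For $d=a/a_0=T_0/T$, equality holds in Eq. (8). Moreover, Eq. (6) gives $\ln d(X)=-M/(2nX)+o(1/X)$. Letting $X\to\infty$, we obtain a sum rule of the classical Bode and Zakharov–Faddeev type [18]:

$$\mathcal G\equiv\lim_{X\to\infty}\int\frac{X^2}{X^2+\omega^2}\ln\left|\frac T{T_0}\right|d\omega=\frac{\pi M}{2n}-2\pi S .\tag{27}$$

The integrated stationary gain $\mathcal G$ is thus exactly linear in the pump until the first pole crosses. Afterwards its deficit measures the total growth rate. The new information supplied by Eq. (7.II) is the lower bound in

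$$\frac{\pi M}{2n}-20\pi JM\ \le\ \mathcal G\ \le\ \frac{\pi M}{2n}.\tag{28}$$

However far above threshold the slab is driven, its net stationary attenuation, integrated over frequency, is at most a fixed multiple of the integrated pump.

The threshold itself can be bounded by the argument of [19]. A pole with $\operatorname{Im}\omega\ge0$ requires a nonzero solution of $E=-K\sigma E$. Since $|K|\le n/2$, this forces $\int|\omega\chi|\,dx\ge2$. Hence every unstable pole has $\operatorname{Im}\omega_j\le M/2$, and the medium (3) is stable whenever

$$\sum_k\Gamma_k^{-1}\int f_k\,dx<2 .\tag{29}$$

Summing the individual bound $M/2$ over the poles would introduce their number, which is not controlled by $M$. Equation (7.II) removes that factor.

We now examine how sharp the bounds are. A single sheet in vacuum carrying one line has $a=1+\sigma_1/2$, so its poles satisfy

$$s^2+(\Gamma-M/2)s+\nu^2=0 .\tag{30}$$

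The threshold is $M=2\Gamma$, which shows that the number 2 in Eq. (29) cannot be increased. Above threshold $S=M/2-\Gamma$. By Hurwitz's theorem, sufficiently thin layers reproduce these poles. The best constant in Eq. (7.II) for $J=1$ therefore lies between $1/2$ and $10$. The same example excludes Eq. (7.I) for $0<\gamma<1$, because $\int f^{(\gamma+1)/2}dx\to0$ as the layer is made thinner at fixed $M$.

For general causal media, Eq. (7.I) also fails at $\gamma=1$. Take $2N$ sheets in vacuum, a distance $\pi/2\nu$ apart, that alternately amplify and absorb:

$$\sigma_i=\mp\frac M{2N}\,\frac s{s^2+\nu^2}.$$

Put $s=i\nu+\zeta$ and let $\nu\to\infty$. Then $\lambda_i\to-1$ and $\sigma_i/2\to\mp\beta$, where $\beta=M/8N\zeta$. By Eq. (16), the matrix of one period tends to

$$P=\begin{pmatrix}1-2\beta^2&-2\beta-2\beta^2\\2\beta-2\beta^2&1-2\beta^2\end{pmatrix}.$$

This matrix has unit determinant and equal diagonal entries. Hence $a\to(P^N)_{11}=\cos(2N\arcsin\beta)$, locally uniformly in $\operatorname{Re}\zeta>0$. A similar Chebyshev structure occurs in the lattice chain of [8]. The positive zeros are

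$$\zeta_j=\frac M{8N\sin[(2j-1)\pi/4N]}\ge\frac M{2\pi(2j-1)},\qquad j=1,\dots,N,\tag{31}$$

and their sum exceeds $(M/4\pi)\ln N$. By Hurwitz's theorem, this lower bound persists for large finite $\nu$, thin layers and a small positive line width. Thus $S/M$ is unbounded even for one line when gain and loss alternate. The range $\gamma>1$ in Eq. (7.I) is exact, and the condition $f_k\ge0$ cannot be dropped from Eq. (7.II).

## V. CONCLUDING REMARKS

The pole-crossing picture of [3] identifies when the stationary solution fails. The present results bound the combined growth of all the poles responsible, for dispersive and arbitrarily nonuniform slabs. For general causal media the range of exponents is optimal. For inverted Lorentz media the total growth rate, and with it the deficit in the integrated stationary gain, is at most proportional to the total pump. A finite oscillator strength is essential. In the dispersionless model of [3] the heights of the poles increase linearly with the mode number, and none of these sums converges.

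Our analysis is linear, so it describes the field before the gain saturates, and it is restricted to normal incidence. We have not determined the best constants. Nor do we know whether the factor $J$ in Eq. (7.II) is necessary. Removing it would extend the critical inequality to every purely amplifying medium, with arbitrary inhomogeneous broadening.
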